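\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\om}{\langle\omega\rangle}

\begin{document}

\title{\bf Reconstructing Spherical Collapse in AdS\\ from the Boundary Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a spherical gravitational collapse in anti-de Sitter space can be reconstructed from the boundary commutator of a probe scalar operator, without a quasistatic, thin-shell or high-frequency approximation. In each partial wave, the commutator restricted to a time interval has a single null vector. This is the smearing function of the bulk point whose radial light rays meet the ends of the interval, and it solves a stable linear equation containing only boundary data. One partial wave follows a falling shell of known mass up to the horizon. Two partial waves determine the time-dependent metric everywhere outside the event horizon. For a finite list of scalar masses, which we find, a conformal factor is left free; it is fixed if there is no outgoing radiation near the boundary. The results hold in three or more bulk dimensions, for all masses above the Breitenlohner--Freedman bound, and the reconstructed region is optimal.
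\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence \cite{adscft}, the formation of a black hole is dual to the approach of a field theory to equilibrium. A basic question is how much of the collapse can be followed from the boundary. In spherical symmetry the expectation value of the stress tensor measures only the total mass. Danielsson, Keski-Vakkuri and Kruczenski \cite{DKK} therefore turned to the two-point function of a probe operator. They held a thin shell at a fixed radius and found a tower of resonances, the shellons, whose spacing measures that radius. The quasistatic treatment was developed further in \cite{DKK2,LS}. Here we allow the matter to have any radial profile and to move, and we ask for the whole metric.

One way to approach this problem is through the singularities of correlators. These signal horizon formation \cite{HLR}, and they can be inverted for certain static metrics \cite{Ham}. For a moving thin shell, Erdmenger and Lin \cite{EL} computed the leading singularities produced by rays bouncing between the shell and the boundary. Such echoes locate a sharp surface, but smooth matter does not produce them. Singularities of higher-point functions of interacting fields give the conformal metric in much of the causal wedge \cite{EH}. From the two-point function, and without symmetry, Enciso, Uhlmann and Wrochna \cite{EUW} recover the Taylor series of the metric at the boundary for generic masses. This determines analytic metrics, but it does not see matter at a finite depth.

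A second way is inverse scattering. Yang \cite{Yang} and Fan and Yang \cite{FY} reconstruct static metrics from the spectral function with the Gel'fand--Levitan--Marchenko equation, and \cite{FY} shows how to use two momenta of a single operator. Their method rests on a conserved frequency. Time-dependent inverse scattering on a half-line goes back to Nizhnik \cite{Niz}, and Dyatlov \cite{Dya} proved uniqueness for a continuous time-dependent potential. That theorem covers neither the inverse-square singularity at an AdS boundary nor the moving delta function of a shell.

We follow a third route, based on bulk locality. A bulk field is a smeared boundary operator \cite{HKLL,HMPS}, and it commutes with the boundary operators that are spacelike to it. Normally one computes the smearing function from a known metric. We read the commutation condition as an equation for the smearing function, and compute the metric from its solution. The idea of constraining bulk operators by locality is due to \cite{KLL}. Closest in spirit is the work of Nebabu and Qi \cite{NQ}, who build a bulk circuit from the anticommutator of boundary fermions at discrete times. Their algorithm allows time dependence, and its continuum limit has been solved for stationary states \cite{NQTW}.

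What we add is a proof that, for a scalar in a time-dependent asymptotically AdS background, the locality equation has exactly one normalized solution, that this solution is stable, and that it gives back the true geometry. The commutator of two partial waves on a time interval then determines the metric in the causal wedge of that interval. This extends the reconstruction of \cite{Yang,FY} from static spacetimes to collapse, including thin shells, stars and Vaidya spacetimes. We also find exactly when a single operator fails to fix the conformal factor.

The reconstruction is derived in Section 2, and Section 3 discusses its limits. The estimates for the wave equation on which it rests are proved in the Appendix.

\section{Commutators in a collapsing background}

We set the AdS radius to one and take the boundary to be $\mathbb R\times S^{d-1}$, with $d\ge2$. Through a bulk point $p$ pass an ingoing radial light ray, which left the boundary at time $v$, and an outgoing one, which reaches it at time $u$. Writing $u=t+x$ and $v=t-x$, we have
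\be
ds^2=N^2(t,x)\,(-dt^2+dx^2)+r^2(t,x)\,d\Omega_{d-1}^2 ,
\label{metric}
\ee
with the boundary at $x=0$. No coordinate freedom is left, so the task is to find the functions $N$ and $r$. The two rays and the boundary interval $I=(v,u)$ enclose a triangle $D_p$. If $r(p)>0$, the triangle does not contain the center. Together these triangles cover the causal wedge of the boundary, apart from the center itself. For a collapse this is the exterior of the event horizon (and of the past horizon, if there is one).

We make two assumptions in a neighborhood of each closed triangle.
\begin{enumerate}
\item Near $x=0$, the functions $xN$ and $xr$ are smooth up to the boundary and equal to $1+O(x^2)$.
\item For $x>0$, the functions $N$ and $r$ are positive and continuous. They are smooth up to each side of finitely many disjoint smooth timelike curves $x=x_j(t)>0$, the thin shells.
\end{enumerate}
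No field equations or energy conditions are imposed. A shell obeying the junction conditions \cite{Israel} is of this type, because $N^2du\,dv=d\tau^2$ on its worldline, with the same proper time $\tau$ from either side. So is the AdS--Vaidya metric with a smooth mass function.

Let $\phi$ be a free scalar of mass $m$, with $\nu=\sqrt{d^2/4+m^2}>0$. We expand it in real orthonormal spherical harmonics, with eigenvalues $\lambda_\ell=\ell(\ell+d-2)$, and write each component as $\psi/\rho$, where $\rho=r^{(d-1)/2}$. With $\Box=\partial_x^2-\partial_t^2$, the field equation becomes
\be
\Box\psi=V_\ell\,\psi ,\qquad
V_\ell=\frac{\Box\rho}{\rho}+m^2N^2+\lambda_\ell\,h ,\qquad h=\frac{N^2}{r^2}.
\label{wave}
\ee
Read as an equation between distributions, this includes the continuity of $\phi$ and its normal derivative across the shells. Our assumptions give
\be
V_\ell=\frac{\nu^2-\frac14}{x^2}+q(t,x)+\sum_j\sigma_j(t)\,\delta\big(x-x_j(t)\big),
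\label{pot}
\ee
where $q$ and $\sigma_j$ are bounded and $q$ is smooth near the boundary.

We use the standard quantization, with normalizable (finite energy) modes and $[\psi(t,x),\partial_t\psi(t,x')]=i\delta(x-x')$. The boundary operator and its commutator are
\be
\Op(t)=\lim_{x\to0}x^{-\nu-\frac12}\psi(t,x),\qquad
\langle[\Op(s),\Op(s')]\rangle=iC(s,s').
\ee
Up to normalization, $C$ is the retarded minus the advanced propagator. In a static background its Fourier transform is the spectral function studied in \cite{DKK}. Our data are the distributions $C$ for one or two values of $\ell$.

It is instructive to begin with $q=\sigma_j=0$, which is Poincar\'e AdS at zero momentum. The normalizable modes are $e^{-i\omega t}e_\omega(x)$, where
\be
e_\omega(x)=\Gamma(\nu+1)\,(2/\omega)^\nu\sqrt x\,J_\nu(\omega x).
\ee
By Poisson's integral for $J_\nu$, the solution with boundary value $g$ is $\psi_g^0(p)=\int_v^uK_p^0\,g\,ds$, with the smearing function \cite{HKLL}
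\be
K_p^0(s)=c_\nu\left[\frac{(u-s)(s-v)}{x}\right]^{\nu-\frac12},\qquad
c_\nu=\frac{\Gamma(\nu+1)}{\sqrt\pi\,\Gamma(\nu+\frac12)} .
\label{K0}
\ee
The commutator is $C_0(s,s')\propto\int_0^\infty\omega^{2\nu}\sin\omega(s-s')\,d\omega$. Integrating it against $K_p^0$ gives a multiple of $\int_0^\infty\omega^\nu J_\nu(\omega x)\sin\omega(t-s')\,d\omega$, which vanishes for $|t-s'|<x$. So $K_p^0$ is a null vector of $C_0$ on $I$.

A time-dependent example follows by the substitution $u\to\gamma(u)$, $v\to\gamma(v)$, with $\gamma'>0$. The potential becomes $(4\nu^2-1)\gamma'(u)\gamma'(v)/[\gamma(u)-\gamma(v)]^2$, and the commutator is $[\gamma'(s)\gamma'(s')]^{\nu+1/2}C_0(\gamma(s),\gamma(s'))$. The smearing function
\be
K_p(s)=c_\nu\left[\frac{2\,(\gamma(u)-\gamma(s))(\gamma(s)-\gamma(v))}{\gamma'(s)\,(\gamma(u)-\gamma(v))}\right]^{\nu-\frac12}
\ee
is again a null vector, and $K_p/K_p^0\to1$ at both ends of $I$. We now show that being a null vector, and having the vacuum behavior at the ends, characterize the smearing function in general.

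Let $H^\alpha(I)$ be the restrictions to $I$ of elements of the Sobolev space $H^\alpha(\mathbb R)$. Let $\Ht^\alpha(I)$ be the elements of $H^\alpha(\mathbb R)$ supported in $[v,u]$. The latter space is the closure of $C_c^\infty(I)$, and it is dual to $H^{-\alpha}(I)$. Because of its endpoint singularities, $K_p^0$ lies in $\Ht^\alpha(I)$ only for $\alpha<\nu$. We call $K$ \emph{admissible} if $K-K_p^0\in\Ht^{\nu+1/2}(I)$. This condition fixes the normalization and refers only to $u$, $v$ and $\nu$.

\medskip
\noindent\textbf{Result 1.} \emph{For every $\nu>0$ and every potential of the form (\ref{pot}), the equation}
\be
\int_v^u K(s)\,C(s,s')\,ds=0\qquad (v<s'<u)
\label{main}
\ee
\emph{has exactly one admissible solution $K_p$. It is the smearing function: every normalizable solution with boundary value $g$ obeys $\psi(p)=\int_v^uK_p\,g\,ds$. There is a constant $c$, depending on the background and on $p$, such that for all admissible $K$}
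\be
c^{-1}\|CK\|_{H^{1/2-\nu}(I)}\le\|K-K_p\|_{H^{\nu+1/2}}\le c\,\|CK\|_{H^{1/2-\nu}(I)} .
\label{stab}
\ee

\medskip
Here $(CK)(s)=\int C(s,s')K(s')\,ds'$, and (\ref{main}) is tested against functions in $C_c^\infty(I)$.

To derive this, consider the Cauchy data $(a,b)=(\psi,\partial_t\psi)$ on the segment $t=t_p$, $0<x<x_p$, which joins the boundary to $p$. We need the two spaces
\be
E_1=\{(a,b)\in H^1\times L^2:\ a(0)=0\},\qquad E_0=L^2\times H^{-1}.
\ee
Let $\psi_g$ be the normalizable solution in $D_p$ with boundary value $g$, and let $Tg$ be its Cauchy data. Let $T_0$ be the same map for $q=\sigma_j=0$. The Appendix proves the following two facts.
\begin{enumerate}
\item[(A)] $T$ is an isomorphism from $H^{1/2-\nu}(I)$ onto $E_1$, and it extends to an isomorphism from $H^{-1/2-\nu}(I)$ onto $E_0$. It depends only on the potential in $D_p$.
\item[(B)] $T-T_0$ gains a derivative: it is bounded from $H^{-1/2-\nu}(I)$ to $E_1$.
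\end{enumerate}
Relating boundary data to Cauchy data in this way is familiar from the boundary control method \cite{Bel}.

The number $\psi_g(p)=a(x_p)$ is a bounded functional on $E_1$. By (A) there is a unique $K_p\in\Ht^{\nu-1/2}(I)$ with $\psi_g(p)=\int K_p\,g$. By (B) the functional $g\mapsto\psi_g(p)-\psi_g^0(p)$ is bounded on $H^{-1/2-\nu}(I)$. Hence $K_p$ is admissible.

Next we compute the commutator. Let $P=H_0^1\times L^2$ be the subspace of $E_1$ on which $a(x_p)=0$. The antisymmetric form
\be
W\big((A,B),(a,b)\big)=\int_0^{x_p}(Ab-Ba)\,dx
\ee
identifies $P$ with the dual of $E_0$. By the second isomorphism in (A), each $\eta\in\Ht^{\nu+1/2}(I)$ defines an element $Z_\eta\in P$ through
\be
\int\eta\,g\,ds=W(Z_\eta,Tg)\qquad\hbox{for all } g,
\label{Z}
\ee
and $\eta\mapsto Z_\eta$ is an isomorphism onto $P$. For the quantum field, (\ref{Z}) expresses the smeared operator $\Op(\eta)=\int\eta\,\Op\,ds$ as $W(Z_\eta,(\psi,\partial_t\psi))$. The canonical commutation relations, followed by (\ref{Z}) once more, give
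\be
[\Op(\eta),\Op(\eta')]=iW(Z_\eta,Z_{\eta'})=i\int\eta\;T^{-1}Z_{\eta'}\,ds .
\ee
Therefore
\be
C\eta=T^{-1}Z_\eta\qquad\hbox{on } I .
\label{fact}
\ee
By the first isomorphism in (A), $C$ maps $\Ht^{\nu+1/2}(I)$ isomorphically onto $T^{-1}P$. This is the subspace of $H^{1/2-\nu}(I)$ defined by the single condition $\int K_p\,g=0$. It follows that $K_p$ solves (\ref{main}), and that every solution in $\Ht^{\nu-1/2}(I)$ is a multiple of it. Finally, if $K$ is admissible, then $K-K_p\in\Ht^{\nu+1/2}(I)$ and $CK=C(K-K_p)$. Since $C$ is an isomorphism onto its range, we obtain (\ref{stab}), and with it uniqueness. This proves Result 1.

The estimate (\ref{stab}) also provides a convergent way to solve the equation. One minimizes $\|C(K_p^0+\kappa)\|_{H^{1/2-\nu}(I)}$ over $\kappa$ in an increasing family of finite-dimensional subspaces whose union is dense in $\Ht^{\nu+1/2}(I)$. By (\ref{stab}) the error is at most $c^2$ times that of the best approximation in the subspace. Similarly, an admissible solution $\widetilde K$ obtained from perturbed data $\widetilde C$ differs from $K_p$ by at most $c\|(C-\widetilde C)\widetilde K\|_{H^{1/2-\nu}(I)}$.

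We can now pass from the commutator to the geometry. Solving (\ref{main}) on all subintervals of $I$ gives $\psi_g=\int K g$ throughout $D_p$, for every smooth $g$. At any point we can choose $g$ with $\psi_g\neq0$, because $K$ does not vanish identically. Since $\psi_g$ is continuous and solves (\ref{wave}), near that point
\be
V_\ell(u,v)=-4\,\frac{\partial_u\partial_v\int_v^uK_{(u,v)}(s)\,g(s)\,ds}{\int_v^uK_{(u,v)}(s)\,g(s)\,ds}\,.
\label{V}
\ee
This is an identity between measures, so it includes the delta functions of the shells.

\medskip
\noindent\textbf{Result 2.} \emph{The commutators of two partial waves $\ell\ne\ell'$ on $I\times I$ determine the metric in $D_p$ up to a conformal factor. They determine the metric itself unless}
\be
m^2=\tfrac14(d-1)\,k\,(d-k)\qquad\hbox{\emph{for some}}\quad k\in\{2,3,\dots,d+1\}.
\label{exc}
\ee
\emph{For each of these masses there are different metrics on a triangle that have the same commutator in all partial waves. For every mass, the conformal factor is fixed by either of two further inputs: that $R_{uu}=0$ near the boundary, or the commutator in the partial wave $\ell$ of a second scalar with a different mass.}

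\medskip
The first statement follows from (\ref{wave}) and (\ref{V}), which give
\be
h=\frac{V_{\ell'}-V_\ell}{\lambda_{\ell'}-\lambda_\ell},\qquad
ds^2=r^2\left[h\,(-dt^2+dx^2)+d\Omega_{d-1}^2\right].
\ee
With a second scalar, the difference of the two potentials is $(m_1^2-m_2^2)N^2$, and we are done. With one scalar, $\rho$ obeys an equation with known coefficients,
\be
\Box\rho=\left(V_\ell-\lambda_\ell h-m^2h\,\rho^{4/(d-1)}\right)\rho .
\label{rho}
\ee
We treat $x$ as the evolution variable. The difference of two positive solutions obeys a linear wave equation whose potential, away from the boundary, is a bounded function plus delta functions on timelike curves. By the contraction argument following (\ref{dal}) in the Appendix, two solutions that agree near the boundary agree in all of $D_p$. It remains to fix $r$ near the boundary.

Suppose first that $R_{uu}=0$ there. With Einstein's equations this means that there is no outgoing radiation, as in the Schwarzschild--AdS and ingoing Vaidya metrics. Since $R_{uu}=-(d-1)r^{-1}N^2\partial_u(N^{-2}\partial_ur)$, the quantity $N^{-2}\partial_ur$ keeps its boundary value $-\frac12$ along each ingoing ray. Near the boundary we therefore have
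\be
\frac1{r(u,v)}=\frac12\int_v^uh(u',v)\,du' ,
\ee
and (\ref{rho}) continues $r$ into the interior.

Without this condition, let $\rho$ and $y\rho$ be two solutions of (\ref{rho}) that satisfy our first assumption. Then $z=y-1$ is smooth up to the boundary, it is $O(x^2)$, and
\be
\partial_x(\rho^2\partial_xy)-\partial_t(\rho^2\partial_ty)=m^2N^2\rho^2\,y\left(1-y^{4/(d-1)}\right).
\label{y}
\ee
If $z_k(t)x^k$ is the first nonzero term in the Taylor series of $z$, the leading order of (\ref{y}) gives
\be
k(k-d)+\frac{4m^2}{d-1}=0 .
\label{ind}
\ee
The bound $m^2>-d^2/4$ excludes $k\ge d+2$. So unless (\ref{exc}) holds, $z$ vanishes to all orders at $x=0$. Near the boundary (\ref{y}) has the form $\Box z=x^{-1}(b_1\partial_xz+b_2\partial_tz)+x^{-2}b_0z$ with bounded $b_i$. The quantity
\be
\mathcal E(x)=\int_{|t-t_p|<x_p-x}\left[(\partial_tz)^2+(\partial_xz)^2+\frac{z^2}{x^2}\right]dt
\ee
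then satisfies $\mathcal E'\le c\,\mathcal E/x$, the endpoint terms being nonpositive. Thus $x^{-c}\mathcal E$ is nonincreasing. It tends to zero as $x\to0$, so $z=0$ near the boundary, as required.

If (\ref{exc}) does hold, take empty AdS and look for a static solution of (\ref{y}). This is an analytic ordinary differential equation with a regular singular point at $x=0$. Let $k$ be the larger root of (\ref{ind}), which is an integer and at least $2$. The series $z=z_kx^k+\cdots$ meets no obstruction at higher orders, and it converges by the classical Briot--Bouquet theorem. For small $z_k$ the solution extends across a given triangle with $y>0$. Multiplying the metric by $y^{4/(d-1)}$ then leaves every $V_\ell$ unchanged, and hence by (\ref{fact}) every commutator on $I\times I$. This completes the proof of Result 2. The freedom is the conformal gauge invariance known from the Calder\'on problem \cite{DKN}. The list (\ref{exc}) contains the massless scalar ($k=d$) and the conformally coupled one ($k=d+1$).

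We finally return to the spacetime of \cite{DKK}, a single shell with empty AdS inside, but now let the shell move. Outside it, $N^2=f(r)=1+r^2-\mu/r^{d-2}$, where $\mu\ne0$ is fixed by the total energy. Let $\varepsilon$ be the surface energy density and $n$ the outward normal. The junction condition for the jump of $\partial_nr$ is $(d-1)[\partial_nr]/r=-8\pi G_N\varepsilon$. Inserting it in the term $\Box\rho/\rho$ of (\ref{wave}), and using $N^2dt\,dx=d\tau\,dn$ at the shell, we find
\be
\sigma(t)\,dt=-4\pi G_N\,\varepsilon\,d\tau .
\ee
This does not vanish, because $(\partial_nr)^2=(dr/d\tau)^2+f$ outside, while inside $f$ is replaced by $1+r^2$. Hence (\ref{V}), for any one partial wave, has a delta function along the whole worldline $x_s(t)$. Its position and strength give the radius and the energy density of the shell through
\be
x_s(t)=\int_{r_s(t)}^\infty\frac{dr}{f(r)},\qquad
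\varepsilon(t)=-\frac{\sigma(t)}{4\pi G_N\sqrt{f(r_s)\,(1-\dot x_s^2)}} .
\ee
These formulas are exact at any speed below that of light, and they hold until the shell reaches the horizon. They use the commutator only in a neighborhood of the time interval $[t-x_s,t+x_s]$.

\section{Discussion}

The boundary commutator contains much more than the radius of a static shell. By Result 2 it contains the metric outside the horizon, and so, through Einstein's equations, the energy density, pressures and fluxes of the collapsing matter. The shellons fit simply into this picture. A large static shell is a time-independent delta function at $x_s\approx1/r_s$, and echoes with period $2x_s$ account for the spacing $\pi r_s$ found in \cite{DKK}. The trajectory of the outermost shell is also visible in the echo times of \cite{EL}. Equation (\ref{main}) recovers in addition the smooth part of the geometry, both in front of that shell and behind it.

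The region cannot be enlarged. By (A) and (\ref{fact}), changing the metric outside $D_p$ leaves the commutator on $I\times I$ unchanged. By the finite speed of propagation, the commutator at all times is likewise independent of the metric behind the event horizon. Going further requires the bulk field equations or other observables.

Nor can the number of partial waves be reduced for general metrics. One may change $r$ slightly in a small region where $m^2+\lambda_\ell/r^2\neq0$, and adjust $N$ in (\ref{wave}) so that $V_\ell$ stays the same. If $m=\ell=0$, the potential does not involve $N$ at all.

Some limitations remain. We have treated a free probe field, which corresponds to the leading order of the large $N$ expansion of the boundary theory. Infinitely thin null shells are excluded, although smooth null matter is allowed. The bound (\ref{stab}) concerns the smearing function, and passing to the potential costs two derivatives. We have not estimated how its constant grows as $p$ approaches the horizon. It would be interesting to find this growth, since it controls how accurately the boundary correlator must be known in order to follow the last stage of the collapse.

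\section*{Appendix}

We prove (A) and (B). Put $t_p=0$ and $x_p=X$, so that $I=(-X,X)$. We write $\om=(1+\omega^2)^{1/2}$ and use a hat for the Fourier transform in $t$. The symbol $\lesssim$ hides constants independent of $g$, $\omega$ and the position, and $\|g\|$ denotes the norm in $H^{-1/2-\nu}$.

\medskip
\noindent\emph{The unperturbed problem.} For $\nu>0$, Hardy's inequality shows that the Friedrichs extension $A_0$ of $-\partial_x^2+(\nu^2-\frac14)/x^2$ is nonnegative, with form domain $H_0^1(0,\infty)$. It is diagonalized by the Hankel transform $\tilde a(\omega)=\int e_\omega a\,dx$, with spectral measure $d\varrho=\omega^{2\nu+1}d\omega/[4^\nu\Gamma(\nu+1)^2]$. The solution with Cauchy data $(a,b)$ on the half-line has boundary value
\be
g(t)=\int_0^\infty\left(\tilde a\cos\omega t+\tilde b\,\frac{\sin\omega t}{\omega}\right)d\varrho .
\ee
Consequently
\be
\int_{|\omega|>1}|\omega|^{2\alpha-2\nu-1}|\hat g|^2d\omega
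=\hbox{const}\int_1^\infty\omega^{2\alpha}\left(|\tilde a|^2+\frac{|\tilde b|^2}{\omega^2}\right)d\varrho .
\ee
For $\alpha=1$ and $\alpha=0$, the right side is the high-frequency part of the squared norm in $H_0^1\times L^2$ and in $L^2\times H^{-1}$. The frequencies below one contribute a smooth function to $g$, and $x^{\nu+1/2}$ times a smooth function to $\psi$. On bounded regions these contributions are controlled by either of the norms being compared. Moreover $g$ on $I$ determines the data on $(0,X)$ by (\ref{K0}), and the converse holds by the finite speed of propagation. Hence (A) is true for $T_0$.

\medskip
\noindent\emph{Near the boundary.} Choose $x_0$ with $2x_0<\min(1,X)$, so small that $q$ is smooth and there are no shells for $x\le2x_0$. Cut $q$ off smoothly in $t$ outside $[-X,X]$, and extend $g$ to $\mathbb R$ with comparable norm. We construct $\psi_g=\psi_g^0+\chi$ from
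\be
\hat\psi_g=e_\omega(x)\,\hat g+\hat\chi,\qquad
\hat\chi(\omega,x)=\int_0^xR_\omega(x,x')\,\widehat{q\psi_g}(\omega,x')\,dx' .
\label{volt}
\ee
The kernel is even in $\omega$, and for $\omega>0$ it is
\be
R_\omega(x,x')=\frac\pi2\sqrt{xx'}\,\big[J_\nu(\omega x')Y_\nu(\omega x)-J_\nu(\omega x)Y_\nu(\omega x')\big].
\ee
Let $\xi_x=(x^{-1}+\om)^{-1}$, which increases with $x$. The behavior of the Bessel functions at small and large argument gives, for $0<x'\le x\le1$,
\be
|e_\omega|+\xi_x|\partial_xe_\omega|\lesssim\xi_x^{\nu+\frac12},\qquad
|R_\omega|+\xi_x|\partial_xR_\omega|\lesssim\xi_x^{\nu+\frac12}\,\xi_{x'}^{\frac12-\nu};
\label{bessel}
\ee
compare \cite{KST}. Introduce the weight $w_x=(\om\xi_x)^{-\nu-1/2}\ge1$. It satisfies $w_x(\omega)\le w_x(\omega')(1+|\omega-\omega'|)^{2\nu+1}$. Since $\hat q$ decays rapidly, uniformly in $x$, Young's inequality shows that multiplication by $q$ is bounded in the norm $\|w_x\hat\psi\|_{L^2(d\omega)}$, uniformly in $x$. We also have
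\be
\om\,w_x\,\xi_x^{\nu+\frac12}\,\xi_{x'}^{\frac12-\nu}=\om\,\xi_{x'}\,w_{x'}\le w_{x'} .
\ee
Therefore (\ref{volt}) and (\ref{bessel}) imply $\|w_xe_\omega\hat g\|_{L^2}\lesssim\|g\|$ and
\be
\|\om w_x\hat\chi\|_{L^2}+\|\om w_x\xi_x\partial_x\hat\chi\|_{L^2}
\lesssim\int_0^x\|w_{x'}\hat\psi_g(\cdot,x')\|_{L^2}\,dx' .
\label{gain}
\ee
The iteration of (\ref{volt}) thus converges like an exponential series, and the right side of (\ref{gain}) is $\lesssim x\|g\|$. Using $w_x\ge1$ and $\om\xi_x\ge x/2$, we obtain at each $x\le2x_0$
\be
\|\psi_g\|_{L^2(dt)}+x^{-1}\|\chi\|_{H^1(dt)}+\|\partial_x\chi\|_{L^2(dt)}\lesssim\|g\| .
\label{collar}
\ee
Since $w_x\ge(x\om)^{-\nu-1/2}$, (\ref{gain}) also shows that $x^{-\nu-1/2}\chi\to0$ in $H^{1/2-\nu}$. So $\psi_g$ has boundary value $g$. As a function of time, $R$ is the propagator for evolution in $x$, and it is supported in $|t|\le x-x'$. The solution in $D_p$ therefore depends only on $g$ in $I$ and on $q$ in $D_p$.

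Now let $\zeta(t,x)$ be a smooth cutoff, equal to one for $|t|\le X$, $x\le x_0$, with compact support in $t$ and vanishing near $x=2x_0$. By (\ref{collar}), $\zeta\chi$ and its first derivatives are square integrable, and $\zeta\chi$ vanishes at $x=0$. It solves $(\partial_t^2+A_0)(\zeta\chi)=S$ with $\|S\|_{L^2(dt\,dx)}\lesssim\|g\|$. The energy inequality for $A_0$ then bounds $(\chi,\partial_t\chi)$ in $H^1(0,x_0)\times L^2(0,x_0)$ by a multiple of $\|g\|$, at every time in $I$.

\medskip
\noindent\emph{Across the shells.} We continue the solution to $x\ge x_0$ with d'Alembert's formula,
\be
\psi(t,x)=\psi_{\rm free}(t,x)+\frac12\iint_{x_0<x'<x-|t-t'|}V\psi\;dt'dx' .
\label{dal}
\ee
Here $\psi_{\rm free}$ solves $\Box\psi_{\rm free}=0$ and has the same Cauchy data on $x=x_0$ as $\psi$. The part of the integration region with $x-x'<\epsilon$ has $|V|$-measure $O(\epsilon)$, because it meets each shell during a time of at most $2\epsilon$. The integral operator is therefore a contraction in the supremum norm on thin strips in $x$. So (\ref{dal}), with any bounded inhomogeneous term, has a unique bounded solution, obtained strip by strip.

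We need one more property of the double integral. Suppose that $V\psi$ is replaced by a function in $L^2(dt\,dx)$, or by $\beta(t)\delta(x-x_j(t))$ with $\beta\in L^2$. The $u$-derivative of the double integral is an integral along the ray $u'=u$, so it is bounded by a square integrable function of $u$ alone. For a shell this uses that $t\mapsto t\pm x_j(t)$ are diffeomorphisms. The same holds for the $v$-derivative. The double integral is thus continuous, and both its supremum and its $H^1\times L^2$ norm on each line of constant $t$ are bounded by the $L^2$ norm of the source.

By (\ref{bessel}), the data of $\psi_g^0$ on $x=x_0$ lie in $L^2\times H^{-1}$. Its free part is then $F=F_+(u)+F_-(v)$, with $\|F_\pm\|_{L^2(I)}\lesssim\|g\|$. In particular $F$ is square integrable in the triangle and along each shell. By (\ref{collar}), the free part of $\psi_g$ differs from $F$ by a wave with data in $H^1\times L^2$. The two preceding paragraphs now apply to $\psi_g-F$ and to $\psi_g^0-F$. They show first that both are bounded, and then that both have $H^1\times L^2$ norm $\lesssim\|g\|$ on each line of constant $t$. The same is true of their difference $\chi$. Together with the estimate for $x\le x_0$, this proves (B).

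\medskip
\noindent\emph{Invertibility.} A finite energy solution with vanishing Cauchy data at $t=0$ vanishes in $D_p$. Indeed, the contraction argument with $t$ and $x$ exchanged shows that it is supported in $x\le|t|$. For a short time this region contains no shell, so we can extend the solution by zero to the half-line and use the energy inequality for $A_0$ with source $-q\psi$. Gronwall's lemma gives $\psi=0$ during this time, and repeating the step exhausts $D_p$.

The embeddings $H^{1/2-\nu}(I)\subset H^{-1/2-\nu}(I)$ and $E_1\subset E_0$ are compact. By (B), $T$ is therefore a compact perturbation of the isomorphism $T_0$ for both pairs of spaces in (A), and it has index zero. Suppose that $Tg=0$ with $g\in H^{-1/2-\nu}(I)$. Then $T_0g=-(T-T_0)g\in E_1$, so $g\in H^{1/2-\nu}(I)$. Hence $\psi_g$ has finite energy and zero Cauchy data. It vanishes, and so does its boundary value $g$. Thus $T$ is an isomorphism in both cases, which proves (A). In particular, every finite energy solution in $D_p$ equals $\psi_g$ for exactly one $g$, as was used in Section 2.

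\begin{thebibliography}{99}

\bibitem{adscft} J.~Maldacena, hep-th/9711200; S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, hep-th/9802109; E.~Witten, hep-th/9802150.

\bibitem{DKK} U.~H.~Danielsson, E.~Keski-Vakkuri and M.~Kruczenski, ``Spherically collapsing matter in AdS, holography, and shellons,'' hep-th/9905227.

\bibitem{DKK2} U.~H.~Danielsson, E.~Keski-Vakkuri and M.~Kruczenski, ``Black hole formation in AdS and thermalization on the boundary,'' hep-th/9912209.

\bibitem{LS} S.~Lin and E.~Shuryak, ``Toward the AdS/CFT gravity dual for high energy collisions. 3. Gravitationally collapsing shell and quasiequilibrium,'' arXiv:0808.0910.

\bibitem{HLR} V.~E.~Hubeny, H.~Liu and M.~Rangamani, ``Bulk-cone singularities \& signatures of horizon formation in AdS/CFT,'' hep-th/0610041.

\bibitem{Ham} J.~Hammersley, ``Extracting the bulk metric from boundary information in asymptotically AdS spacetimes,'' hep-th/0609202.

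\bibitem{EL} J.~Erdmenger and S.~Lin, ``Thermalization from gauge/gravity duality: Evolution of singularities in unequal time correlators,'' arXiv:1205.6873.

\bibitem{EH} N.~Engelhardt and G.~T.~Horowitz, ``Towards a reconstruction of general bulk metrics,'' arXiv:1605.01070.

\bibitem{EUW} A.~Enciso, G.~Uhlmann and M.~Wrochna, ``The Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces and holography,'' arXiv:2512.03587.

\bibitem{Yang} R.-Q.~Yang, ``Inverse problem of correlation functions in holography,'' arXiv:2310.10419.

\bibitem{FY} B.-W.~Fan and R.-Q.~Yang, ``Application of solving inverse scattering problem in holographic bulk reconstruction,'' arXiv:2511.12886.

\bibitem{Niz} L.~P.~Nizhnik, ``Inverse problem of nonstationary scattering,'' Dokl. Akad. Nauk SSSR {\bf 196} (1971) 1016.

\bibitem{Dya} G.~V.~Dyatlov, ``Uniqueness in a one-dimensional problem of finding a time-dependent potential,'' Siberian Math. J. {\bf 42} (2001) 44.

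\bibitem{HKLL} A.~Hamilton, D.~Kabat, G.~Lifschytz and D.~A.~Lowe, hep-th/0506118 and hep-th/0606141.

\bibitem{HMPS} I.~Heemskerk, D.~Marolf, J.~Polchinski and J.~Sully, ``Bulk and transhorizon measurements in AdS/CFT,'' arXiv:1201.3664.

\bibitem{KLL} D.~Kabat, G.~Lifschytz and D.~A.~Lowe, ``Constructing local bulk observables in interacting AdS/CFT,'' arXiv:1102.2910.

\bibitem{NQ} T.~Nebabu and X.-L.~Qi, ``Bulk reconstruction from generalized free fields,'' arXiv:2306.16687.

\bibitem{NQTW} T.~Nebabu, X.-L.~Qi, H.~Tang and H.~Wang, ``A two-point hologram for everything,'' arXiv:2602.20295.

\bibitem{Israel} W.~Israel, ``Singular hypersurfaces and thin shells in general relativity,'' Nuovo Cim. B {\bf 44} (1966) 1.

\bibitem{Bel} M.~I.~Belishev, ``Recent progress in the boundary control method,'' Inverse Problems {\bf 23} (2007) R1.

\bibitem{DKN} T.~Daud\'e, N.~Kamran and F.~Nicoleau, ``On the hidden mechanism behind non-uniqueness for the anisotropic Calder\'on problem with data on disjoint sets,'' arXiv:1701.09056.

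\bibitem{KST} A.~Kostenko, A.~Sakhnovich and G.~Teschl, ``Inverse eigenvalue problems for perturbed spherical Schr\"odinger operators,'' Inverse Problems {\bf 26} (2010) 105013.

\end{thebibliography}

\end{document}
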